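\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exact thresholds for hidden attractors in the Chua circuit, and their symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Chua circuits with passive linear elements whose plane of diode slopes contains a hidden attractor. The necessary and sufficient condition is an explicit inequality $\alpha>\alpha_1(\beta,\gamma)$. A hidden attractor is compatible with stability of both linear pieces exactly when $\alpha_1<\alpha<\alpha_2$, with $\alpha_2$ also explicit. For an open set of circuits we prove that symmetry breaking, twin hidden strange attractors and a single symmetric hidden strange attractor follow one another in infinitely many intervals of the outer slope. No numerical computation is used.
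\end{abstract}
\maketitle

\section{Introduction}

Oscillations of an autonomous system are usually found by following a trajectory away from an unstable equilibrium. This procedure misses an attractor that is \emph{hidden}, that is, whose basin is disjoint from some neighborhood of the equilibria \cite{LKV,LK}. Here an attractor is a nonempty compact invariant set that attracts all nearby points.

A hidden chaotic attractor of the Chua circuit was located by Leonov, Kuznetsov and Vagaitsev \cite{LKV}. Stankevich \cite{St} scanned the plane of diode slopes for one circuit and observed symmetry breaking, twin chaotic attractors and their merging. This numerical study was extended in \cite{SKLC}, and physical experiments are reported in \cite{K23}. The describing function method \cite{LK,DFM} gives a cycle of an auxiliary system with a small parameter, but the passage to the actual circuit and the test of hiddenness are numerical. Among rigorous results on symmetric piecewise linear systems, the closest to ours are the exact cycles of a one-parameter family with two stable matrices \cite{LPR} and the Hopf bifurcation at infinity \cite{F20,F23}.

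These works provide examples and local sufficient conditions. We give a necessary and sufficient condition that covers all passive values of the linear elements. We then prove that the main stages of the scenario seen in \cite{St,SKLC} do occur in the Chua system, and occur infinitely many times.

\subsection{Parameters of the Chua system and main results}

The circuit equations are
\begin{equation}\label{chua}
\dot x=\alpha(y-x-f(x)),\qquad \dot y=x-y+z,\qquad \dot z=-\beta y-\gamma z,
\end{equation}
where $f(x)=m_1x+(m_0-m_1)\sat x$ and $\sat x=\frac12(|x+1|-|x-1|)$. We assume $\alpha,\beta>0$ and $\gamma\ge0$. The slopes $m_0,m_1$ are arbitrary real numbers. The system is invariant under $\mathbf x\mapsto-\mathbf x$, where $\mathbf x=(x,y,z)$. An invariant set is \emph{symmetric} if it equals its mirror image. Two disjoint mirror images are \emph{twins}.

Put $b=1+\gamma$ and $c=\beta+\gamma$. For $\beta>\gamma^2$ define
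\begin{equation}\label{thr}
\alpha_2=\frac{c^2}{\beta-\gamma^2},\qquad
\alpha_1=\begin{cases}b\,(2\sqrt\beta+\gamma-1),&\beta-\gamma^2>b\sqrt\beta,\\ \alpha_2,&\text{otherwise.}\end{cases}
\end{equation}
For $\beta\le\gamma^2$ put $\alpha_1=\alpha_2=\infty$.

\begin{theorem}\label{T1}
System \eqref{chua} has a hidden attractor for some $(m_0,m_1)$ if and only if $\alpha>\alpha_1$. More precisely:

(a) If $\alpha\le\alpha_1$, there is no hidden attractor, even when $f$ is replaced by any locally Lipschitz function.

(b) If $\alpha>\alpha_1$, then for a nonempty open set of $(m_0,m_1)$ all solutions are bounded for $t\ge0$, there are a saddle and two stable equilibria, and there is a hidden, exponentially stable, symmetric limit cycle. If $\beta\ge1$, this set meets the quadrant $m_0,m_1<0$.
\end{theorem}

\begin{theorem}\label{T2}
Slopes for which both linear pieces of \eqref{chua} are Hurwitz and a hidden attractor is present exist if and only if $\alpha_1<\alpha<\alpha_2$. In that case an open set of slopes gives a hidden stable limit cycle together with a unique, stable equilibrium.
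\end{theorem}

For the circuit $(\alpha,\beta,\gamma)=(8.4,12,0.005)$ of \cite{St}, formula \eqref{thr} gives $\alpha_1\approx5.96$ and $\alpha_2\approx12.01$, so both theorems yield hidden attractors.

In the next theorem \emph{strange attractor} has the meaning of \cite{MV}: a compact invariant set whose basin has interior points and which contains a dense trajectory with a positive Lyapunov exponent.

\begin{theorem}\label{T3}
Let $\beta_0>4$, $\beta_0\ne19$, and $\alpha_0=(\beta_0+6)^2/(\beta_0+16)$. For all $(\alpha,\beta,\gamma)$ near $(\alpha_0,\beta_0,0)$ and all large $m_0$ there are infinitely many disjoint intervals of $m_1$ on which the origin is stable and the other two equilibria are saddle-foci. Along each interval the following occur in this order.

(a) A stable symmetric hidden cycle splits into stable twin hidden cycles in a supercritical pitchfork bifurcation.

(b) For a set of $m_1$ of positive measure there are twin hidden strange attractors.

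(c) For a set of $m_1$ of positive measure there is a symmetric hidden strange attractor.
\end{theorem}

Section~\ref{s2} treats the equilibria and proves the nonexistence statements. Section~\ref{s3} constructs the hidden cycles. Section~\ref{s4} proves Theorem~\ref{T3}.

\section{Equilibrium states and their stability}\label{s2}

\subsection{Linear analysis}

Let $k_i=\alpha(1+m_i)$ be the slopes of $\varphi(x)=\alpha(x+f(x))$. With $e_1=(1,0,0)$, system \eqref{chua} reads
\begin{equation}\label{lure}
\dot{\mathbf x}=L_{k_1}\mathbf x+(k_1-k_0)\sat(x)\,e_1,\qquad
L_k=\begin{pmatrix}-k&\alpha&0\\1&-1&1\\0&-\beta&-\gamma\end{pmatrix}.
\end{equation}
If $L_{k_1}$ is Hurwitz, all solutions are bounded for $t\ge0$, because $\sat$ is bounded.

Equilibria correspond to roots of $\varphi(x)=k_zx$, where $k_z=\alpha\gamma/c$. If $k_0$ and $k_1$ lie on the same side of $k_z$, the origin $O$ is the only one. If they lie on opposite sides, there are also equilibria $O_\pm$ in the zones $\pm x>1$.

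Put $Q(s)=s^2+bs+c$. The characteristic polynomial of $L_k$ and the transfer function $e_1^\top(s-L_k)^{-1}e_1$ are
\[
P_k(s)=(s+k)Q(s)-\alpha(s+\gamma),\qquad G(s)=Q(s)/P_k(s).
\]
In particular $G(0)=1/(k-k_z)$. For $\ell>0$ define
\[
h(\ell)=b\Bigl(\ell+\frac\beta\ell+\gamma-1\Bigr),\qquad \lambda=\gamma+\ell,\qquad q=\gamma+\frac\beta\ell .
\]
Since $(s+\lambda)(s+q)=Q(s)+(s+\gamma)h(\ell)/b$, whenever $h(\ell)\neq0$ we have
\begin{equation}\label{fact}
P_k(s)=(s+\lambda)S(s),\quad S(s)=Q(s)-r(s+q),\qquad\text{for}\quad r=\frac{\alpha b}{h(\ell)},\quad k=\lambda-r .
\end{equation}
The function $h$ decreases on $(0,\sqrt\beta)$, increases on $(\sqrt\beta,\infty)$, and is unbounded at both ends. For $\beta>\gamma^2$ let $\ell_0=b\beta/(\beta-\gamma^2)\ge b$. Then \eqref{thr} is equivalent to
\begin{equation}\label{min}
\alpha_2=h(\ell_0),\qquad \alpha_1=\min_{\ell\ge\ell_0}h(\ell).
\end{equation}
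If $\alpha>\alpha_1$, the equation $h(\ell)=\alpha$ has two roots $\ell_-<\sqrt\beta<\ell_+$. We always have $\ell_+>\ell_0$, while $\ell_->\ell_0$ exactly when $\alpha<\alpha_2$. Put $k_\pm=\ell_\pm-1$.

\begin{lemma}\label{hur}
Let $\alpha>\alpha_1$. The set of $k$ for which $L_k$ is Hurwitz is $(k_z,k_-)\cup(k_+,\infty)$ if $\alpha<\alpha_2$, and $(k_+,\infty)$ if $\alpha\ge\alpha_2$. At $k_+$, and in the first case also at $k_-$, we have $S(s)=s^2+\omega^2$ with $\omega^2=\beta-\gamma^2-b\beta/\ell_\pm>0$.
\end{lemma}

\begin{pf}
The Routh--Hurwitz conditions are $k>k_z$ and
\[
0<(k+b)(bk+c-\alpha)-c(k-k_z)=(k+1)\bigl(h(k+1)-\alpha\bigr).
\]
At $\ell=\ell_\pm$ we have $r=b$ and $k=k_\pm$ in \eqref{fact}, so $S(s)=s^2+\beta-\gamma^2-b\beta/\ell_\pm$. As $c(k_\pm-k_z)=\lambda S(0)$, the inequality $k_\pm>k_z$ is equivalent to $\ell_\pm>\ell_0$.
\end{pf}

Thus the Hopf values are $k_\pm$. The condition $\det L_k=0$ used in \cite{St} gives instead the value $k_z$, where a real eigenvalue vanishes.

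\subsection{Circuits without hidden attractors}

The two Lyapunov functions below are explicit instances of the classical frequency-domain method of Popov and Yakubovich \cite{YLG}. Put $u=-z/\beta$. Then $y=\dot u+\gamma u$ and $x=\ddot u+b\dot u+cu$, so $(u,\dot u,\ddot u)$ are linear coordinates. Write $\simeq$ for equality up to the time derivative of a quadratic form in these coordinates. We have
\[
u\dot u\simeq\dot u\ddot u\simeq\ddot u\dddot u\simeq u\dddot u\simeq0,\qquad u\ddot u\simeq-\dot u^2,\qquad \dot u\dddot u\simeq-\ddot u^2 .
\]

\begin{pf}[Proof of Theorem~\ref{T1}(a)]
With $K_1=b^2-2c+\alpha$ and $K_0=c^2-\alpha(\beta-\gamma^2)$, these rules give
\[
\varphi(x)\dot x=\alpha y\dot x-\dot x^2\simeq-\dddot u^{\,2}-K_1\ddot u^2-K_0\dot u^2 .
\]
For real $\omega$ put $w=\beta-\gamma^2-\omega^2$. Then
\begin{equation}\label{freq}
\omega^4+K_1\omega^2+K_0=|Q(i\omega)|^2-\alpha w .
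\end{equation}
This is positive if $w\le0$. If $w>0$, it equals $w\,(h(b\beta/w)-\alpha)$, which is nonnegative by \eqref{min} because $b\beta/w\ge\ell_0$. Hence $K_0\ge0$ and $K_1+2\sqrt{K_0}\ge0$. For a suitable quadratic form $V_2$, the function $V=\int_0^x\varphi+V_2$ therefore satisfies
\[
\dot V=-\bigl(\dddot u+\sqrt{K_0}\,\dot u\bigr)^2-\bigl(K_1+2\sqrt{K_0}\bigr)\ddot u^2\le0 .
\]
By LaSalle's principle, any attractor contains a bounded complete trajectory on which $\dot V=0$. If this trajectory is an equilibrium, the attractor is not hidden.

Otherwise $K_1=-2\sqrt{K_0}<0$, and $u$ is a constant plus a sinusoid of frequency $\omega=K_0^{1/4}$. At this frequency \eqref{freq} vanishes, which means that $i\omega-\alpha(i\omega+\gamma)/Q(i\omega)$ is real. So $\varphi(x)=\alpha y-\dot x$ is an affine function of $x$ on the range of $x(t)$. The trajectory then bounds a flat disc filled with concentric cycles around an equilibrium. The set of radii whose cycles lie in the attractor is closed. It is also open, because a cycle attracted by the attractor lies in it. Hence the attractor contains the center of the disc and is not hidden.
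\end{pf}

\begin{pf}[Proof of necessity in Theorem~\ref{T2}]
By Theorem~\ref{T1}(a) and Lemma~\ref{hur}, it suffices to show that $O$ attracts every solution when $\alpha>\alpha_1$ and $k_0,k_1>k_+$. Take $\lambda,q,\omega$ at $\ell_+$, so that $\lambda>q>0$. Put $\psi(x)=\varphi(x)-k_+x$ and $w=\ddot u+\omega^2u$. By \eqref{fact},
\[
\dot w+\lambda w=-\psi(x),\qquad x=w+b(\dot u+qu).
\]
Choose $\theta>0$ with $\theta(\lambda-q)=1+\lambda q/\omega^2$. The even part of the polynomial $(\lambda-s)(1+\theta s)(s+q)$ is then $\lambda q(s^2+\omega^2)/\omega^2$. Since $w\dot u\simeq w\dddot u\simeq0$, we get
\[
\psi(x)(x+\theta\dot x)\simeq-\theta\dot w^2-\lambda(1+bq/\omega^2)w^2 .
\]
So $\theta\int_0^x\psi$ plus a quadratic form has derivative at most $-x\psi(x)$, which is negative for $x\ne0$. Solutions are bounded, so $x\equiv0$ on their limit sets. As $Q$ has no imaginary roots, $u\equiv0$ there.
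\end{pf}

\section{Analytical study of the parameter plane. Hidden cycles}\label{s3}

\subsection{Limit of a steep inner segment}

Fix $k=k_1$ such that $L_k$ has eigenvalues $p_0=-\lambda\ne0$, $p_1=p=-\sigma+i\omega$ and $p_2=\bar p$, with $\omega>0$. Write $e_1=\sum\mathbf v_j$ as a sum of eigenvectors. None of them vanishes, because $e_1,L_ke_1,L_k^2e_1$ are independent. Their first coordinates $R_j$ are the residues of $G$, and $\sum R_j=1$. The substitution $\mathbf x=(k_0-k)\sum\xi_j\mathbf v_j/p_j$ turns \eqref{lure} into
\begin{equation}\label{nf}
\dot\xi_j=p_j(\xi_j-N),\qquad N=\sat(\varsigma v/\eta),\qquad v=\sum C_j\xi_j=A\xi_0+\re(C\xi_1).
\end{equation}
Here $C_j=-R_j/(p_jG(0))$, $A=C_0$ and $C=2C_1$. The numbers $\varsigma=\pm1$ and $\eta>0$ are defined by $\varsigma/\eta=(k-k_0)G(0)$. The inner slope enters only through them, and $\eta\to0$ as $|k_0|\to\infty$. Write $C=a+id$. Then
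\begin{equation}\label{coef}
A+a=1,\qquad A=\frac{R_0}{\lambda G(0)},\qquad g:=-\re(Cp)=\sigma a+\omega d=\frac{1-R_0}{G(0)} .
\end{equation}
At the Hopf values, \eqref{fact} gives $C=b(i\omega+q)/[\omega^2G(0)(i\omega+\lambda)]$. So $d$ has the sign of $\lambda-q=\ell-\beta/\ell$ there:
\begin{equation}\label{sign}
d>0\ \text{ at }k_+,\qquad d<0\ \text{ at }k_- .
\end{equation}

Call a point of the plane $v=0$ a \emph{crossing point} if $\dot v$ has the same nonzero sign there for $N=1$ and $N=-1$. Near such a point, $N$ can serve as the independent variable in the strip $|v|\le\eta$, and
\[
d\xi_j/dN=\varsigma\eta\,\dot\xi_j/\dot v .
\]
The right side is analytic, including at $\eta=0$. Hence the passage across the strip is analytic in the initial point, the coefficients and $\eta$, and is the identity at $\eta=0$.

For $\eta=0$ we have a relay system, whose symmetric cycles can be found by Tsypkin's method \cite{Ts,As}. In formulas involving the half-period $T$, time is scaled so that $\omega=1$. Put
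\[
E_j=e^{p_jT},\quad \varepsilon=e^{-\lambda T},\quad \rho=e^{-\sigma T},\quad \tau=\tanh\frac{\lambda T}2,\quad D=\cosh\sigma T+\cos T .
\]
For $\lambda,\sigma>0$, the solution with $N=1$ and $\xi(T)=-\xi(0)$ is
\begin{equation}\label{sol}
\xi_j(t)=1-\frac{2e^{p_jt}}{1+E_j}.
\end{equation}
On it, $v(0)=\sum C_j\tanh(p_jT/2)=-H(T)/D$, where
\begin{equation}\label{H}
H(T)=A\tau D+a\sinh\sigma T+d\sin T .
\end{equation}

Suppose $H(T)=0$ and $\dot v(T)\ne0$. The \emph{half-return map} follows the flow from the plane $v=0$ back to this plane and then applies $\xi\mapsto-\xi$. Its derivative is the restriction to the plane of
\[
-\bigl(I-\dot\xi(T)\,(C_0,C_1,C_2)/\dot v(T)\bigr)\,\mathrm{diag}(E_j).
\]
By the determinant formula for a rank-one perturbation, this restriction has the monic quadratic characteristic polynomial
\begin{equation}\label{chi}
\chi(s)=-\frac{F(s)}{\dot v(T)}\prod_j(s+E_j),\qquad F(s)=-\sum_j\frac{C_j\dot\xi_j(T)}{s+E_j}.
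\end{equation}
From \eqref{sol}, $F(0)=-\dot v(0)$, and $F(1)$ is the derivative of $v(0)$ with respect to $T$. Therefore
\begin{equation}\label{chi01}
F(1)=-\frac{H'(T)}D,\qquad \chi(1)=\frac{2\rho(1+\varepsilon)H'(T)}{\dot v(T)},\qquad \chi(0)=\varepsilon\rho^2\frac{\dot v(0)}{\dot v(T)} .
\end{equation}

\begin{lemma}\label{pers}
Suppose that $H(T)=0$, that $\varsigma v>0$ on $(0,T)$, that $\varsigma\dot v(0)>0>\varsigma\dot v(T)$, and that $\chi(\pm1)>0$. Then for all small $\eta>0$ system \eqref{nf} has an exponentially stable symmetric limit cycle.
\end{lemma}

\begin{pf}
As $\chi(0)<0$, both roots of $\chi$ lie in $(-1,1)$. At $\xi(T)$ the two values of $\dot v$ are $\dot v(T)$ and $-\dot v(0)$, so this is a crossing point. The half-return map of the plane $\varsigma v=\eta$ is thus analytic up to $\eta=0$. Its stable fixed point persists by the implicit function theorem.
\end{pf}

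\subsection{A hidden cycle with three equilibria}

Let $\alpha>\alpha_1$, $k=k_1>k_+$ and $k_0\to-\infty$, so that $\varsigma=1$. The difficulty is to keep the separatrices of $O$ away from the cycle. They are governed by the step response $x_{\rm st}(t)$, the first coordinate of the solution of
\begin{equation}\label{step}
\dot{\mathbf x}=L_k\mathbf x+e_1,\qquad \mathbf x(0)=0 .
\end{equation}
Define
\begin{align*}
\mathcal K_{\rm s}&=\{k>k_+:\ x_{\rm st}(t)>0\text{ for all }t>0\},\\
\mathcal K_{\rm c}&=\{k>k_+:\ L_k\text{ has nonreal eigenvalues and }H<0\text{ somewhere in }(\pi,3\pi/2]\}.
\end{align*}
We shall see that $\mathcal K_{\rm c}$ gives a stable cycle, that $\mathcal K_{\rm s}$ gives separatrices tending to $O_\pm$, and that the two sets must overlap.

We first bound the coefficients. As $\ell$ increases from $\ell_+$ to $\infty$ in \eqref{fact}, $r$ decreases from $b$ to $0$ and $k$ increases from $k_+$ to $\infty$. Since $\ell>\max(\sqrt\beta,b)$, we have $\lambda>q$, $\lambda>b$ and $\lambda^2\ge\ell^2+2\gamma\ell>c$. Moreover,
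\[
0<S(0)<c,\qquad S(-\lambda)=Q(-\lambda)+r(\lambda-q)>Q(-\lambda)=\ell h(\ell)/b>0 .
\]
Hence $R_0=Q(-\lambda)/S(-\lambda)$ and $A=R_0S(0)/c$ lie in $(0,1)$. If $S$ has nonreal roots, then $2\sigma=b-r$ and $\omega^2<S(0)$. After scaling to $\omega=1$ we obtain
\begin{equation}\label{ineq}
A>0,\qquad a>0,\qquad g>0,\qquad \lambda>1,\qquad \lambda>2\sigma>0 .
\end{equation}

\begin{lemma}\label{cyc}
For every $k\in\mathcal K_{\rm c}$ the hypotheses of Lemma~\ref{pers} hold with $\varsigma=1$.
\end{lemma}

\begin{pf}
\emph{Step 1: a simple root.} Let $H(T_1)<0$ with $T_1\in(\pi,3\pi/2]$. Since $H(\pi)>0$, there is a root $T\in(\pi,T_1)$. Using $\tau''=-\lambda\tau\tau'$, we find
\[
H''+H=A\tau\bigl[(1+\sigma^2)\cosh\sigma T-\lambda\tau'D\bigr]+2A\tau'(\sigma\sinh\sigma T-\sin T)+a(1+\sigma^2)\sinh\sigma T .
\]
On $[\pi,3\pi/2]$ we have $\sin T\le0$, $D\le\cosh\sigma T$ and $\lambda\tau'=\lambda^2/(2\cosh^2(\lambda T/2))<2/T^2<1$. So $H''+H>0$ there. The identity
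\[
H(T_1)=H'(T)\sin(T_1-T)+\int_T^{T_1}\sin(T_1-t)\,(H''+H)(t)\,dt
\]
now forces $H'(T)<0$. Thus $F(1)>0$.

\emph{Step 2: multipliers and crossing.} Split $v=v_0+v_1$, with $v_0=A\xi_0$ and $v_1=\re(C\xi_1)$. Note that $\dot v_0>0$. Put
\[
w_0=\dot v_0(T)=\frac{2A\lambda\varepsilon}{1+\varepsilon},\qquad w_1=-\dot v_1(T).
\]
Since $\xi_1(T)=-\xi_1(0)$, we have $\dot v_1(0)=w_1+2g$. For real $s$,
\[
F(s)=\frac{w_1s-\rho^2(w_1+2g)}{|s+E_1|^2}-\frac{w_0}{s+\varepsilon}.
\]
So $F(1)>0$ implies $w_1>2g\rho^2/(1-\rho^2)=g\rho/\sinh\sigma T$. The Cauchy--Schwarz inequality gives $D\ge|\sin T|\sinh\sigma T$. With $H(T)=0$ this yields $g>d\ge(A\tau+a)\sinh\sigma T\ge\tau\sinh\sigma T$. Hence
\[
w_1>\tau\rho>e^{-\vartheta}\tanh\vartheta,\qquad\text{where}\quad \vartheta=\lambda T/2>\pi/2 .
\]
The function $e^{-\vartheta}\sinh^2\vartheta/\vartheta=(e^\vartheta/4\vartheta)(1-e^{-2\vartheta})^2$ increases for $\vartheta\ge1$. Also $e^{-\pi/2}\sinh^2(\pi/2)>1$, because $\sinh(\pi/2)>2.3$ and $e^{\pi/2}<5$. Therefore
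\[
\tfrac12w_1\sinh\lambda T>e^{-\vartheta}\sinh^2\vartheta>2\vartheta/\pi>\lambda,
\qquad\text{so}\qquad
\frac{w_1}2>\frac{A\lambda}{\sinh\lambda T}=\frac{w_0}{1-\varepsilon}.
\]
It follows that $\dot v(T)=w_0-w_1<0<\dot v(0)$, and that
\[
-F(-1)\ge\frac{(1+\rho^2)w_1}{(1+\rho)^2}-\frac{w_0}{1-\varepsilon}\ge\frac{w_1}2-\frac{w_0}{1-\varepsilon}>0 .
\]
By \eqref{chi}, $\chi(\pm1)>0$.

\emph{Step 3: positivity.} The damped sinusoid $\dot v_1$ is positive at $0$ and negative at $T<2\pi$. So it has exactly one zero $t_1$ in $(0,T)$, and $T-t_1<\pi$. On $[0,t_1]$ we have $\dot v>0$. On $[t_1,T]$ the function $e^{\sigma t}\dot v$ is a positive combination of $e^{(\sigma-\lambda)t}$ and $-\sin(t-t_1)$. It is convex and goes from positive to negative, so it has exactly one zero. Thus $v$ first increases and then decreases. As $v(0)=v(T)=0$, it is positive in between.
\end{pf}

\begin{lemma}\label{over}
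The set $\mathcal K_{\rm s}\cap\mathcal K_{\rm c}$ is nonempty. If $\beta\ge1$, it contains a point $k<\alpha$.
\end{lemma}

\begin{pf}
We show that both sets are open and nonempty and that they cover the connected set $(k_+,\infty)$.

The set $\mathcal K_{\rm c}$ is open by continuity. At $k_+$ we have $H(\pi)=0$ and $H'(\pi)=-d<0$ by \eqref{sign}. So $\mathcal K_{\rm c}$ contains all $k$ slightly above $k_+$.

The set $\mathcal K_{\rm s}$ is open because $\dot x_{\rm st}(0)=1$ and $x_{\rm st}(t)\to G(0)>0$, locally uniformly in $k$. By \eqref{fact}, $x_{\rm st}$ is the convolution of $e^{-\lambda t}$ with the step response of $Q/S$. The latter equals
\begin{equation}\label{QS}
1+r\Bigl(\iota(t)+q\int_0^t\iota\Bigr),
\end{equation}
where $\iota$ is the impulse response of $1/S$. As $k\to\infty$ we have $r\to0$, $q\to\gamma$ and $S\to Q$, so \eqref{QS} tends to $1$ uniformly. Hence $\mathcal K_{\rm s}$ contains all large $k$.

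Now let $k>k_+$ and $k\notin\mathcal K_{\rm s}$. If $S$ had real roots, $\iota$ and \eqref{QS} would be positive. So the roots are nonreal and \eqref{ineq} holds. The function
\begin{align*}
\hat v(t):=x_{\rm st}(t)/G(0)&=1-Ae^{-\lambda t}-\re(Ce^{pt})\\
&=A(1-e^{-\lambda t})+a\bigl[1-e^{-\sigma t}(\cos t+\sigma\sin t)\bigr]+ge^{-\sigma t}\sin t
\end{align*}
is positive on $(0,\pi]$ and at $2\pi$. It satisfies $1-\hat v(t+2\pi)\le e^{-2\pi\sigma}(1-\hat v(t))$, so positivity on $(0,2\pi]$ would imply positivity for all $t>0$. Hence $\hat v(t_0)\le0$ for some $t_0\in(\pi,2\pi)$, which gives
\[
d\,|\sin t_0|\ge A(1-e^{-\lambda t_0})e^{\sigma t_0}+a(e^{\sigma t_0}-1).
\]
The right side increases with $t_0$. So the inequality also holds with $t_0$ replaced by $T=\min(t_0,3\pi-t_0)\in(\pi,3\pi/2]$. At this $T$ we have $1-\varepsilon>\tau$, $e^{\sigma T}>D$ and $e^{\sigma T}-1>\sinh\sigma T$. Thus $H(T)<0$ and $k\in\mathcal K_{\rm c}$. This proves the first claim.

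For the second claim use the original time. The response \eqref{QS} is $c/S(0)$ plus a damped sinusoid of amplitude $|Q(p)|/(\omega|p|)$. At $k_+$ these two numbers are $c/\omega^2$ and $|Q(i\omega)|/\omega^2$. Since $\omega^2<\beta-\gamma^2$,
\[
|Q(i\omega)|^2-c^2=\omega^2(\omega^2+b^2-2c)<\omega^2(1-\beta)\le0 .
\]
So all $k$ slightly above $k_+$ lie in both sets. Finally, $k_+=\ell_+-1<h(\ell_+)=\alpha$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T1}(b)]
Fix $k_1\in\mathcal K_{\rm s}\cap\mathcal K_{\rm c}$ and let $k_0\to-\infty$. Solutions are bounded, the equilibria $O_\pm$ exist and are stable, and Lemmas~\ref{pers} and~\ref{cyc} give a stable cycle.

Two eigenvalues of $L_{k_0}$ tend to the roots of $Q$, which have negative real parts. The third, $\mu$, tends to $+\infty$, and its eigenvector $(1,(\mu+\gamma)/Q(\mu),-\beta/Q(\mu))$ tends to $e_1$. So $O$ is a hyperbolic saddle with two unstable separatrices, one of which reaches $x=1$ at the point $e_1+o(1)$.

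While $x\ge1$, the vector $\mathbf x/(k_1-k_0)$ solves the equation in \eqref{step}, with an initial value tending to zero. Hence $x/(k_1-k_0)\to x_{\rm st}$ in $C^1[0,\infty)$. Now $\dot x_{\rm st}(0)=1$, and $x_{\rm st}$ has a positive lower bound on every half-line $[t_0,\infty)$ with $t_0>0$. So for large $|k_0|$ the separatrix stays in $x>1$ and tends to $O_+$. The other one tends to $O_-$.

A trajectory starting near $O$ either tends to $O$ or follows a separatrix into the open basin of $O_+$ or $O_-$. Therefore the cycle is hidden. All these properties persist under small changes of the slopes. If $k_1<\alpha$, then $m_0,m_1<0$.
\end{pf}

\subsection{A hidden cycle with one equilibrium}

The remaining cycle is born from infinity, by the mechanism studied in \cite{F20,F23}. Our formulas give a short direct proof.

\begin{pf}[Proof of sufficiency in Theorem~\ref{T2}]
Let $\alpha_1<\alpha<\alpha_2$, and let $k=k_1$ increase to $k_-$, so that $\sigma\to0^+$. At $k_-$ we have $H(\pi)=0$ and $H'(\pi)=-d>0$. By the implicit function theorem, $H$ has a root $T=\pi+\pi\sigma a/d+o(\sigma)$. Then $1+E_1=-i\pi\sigma C/d+o(\sigma)$, and \eqref{sol} gives
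\[
\sigma v(t)\to\frac{2d}\pi\sin t\qquad\text{in }C^1[0,2\pi].
\]
Since $d<0$ and $v(0)=v(T)=0$, the sign conditions of Lemma~\ref{pers} hold with $\varsigma=-1$. By \eqref{chi01},
\[
\chi(1)=(1+\varepsilon)\pi\sigma+o(\sigma)>0,\qquad \chi(-1)=2+2\chi(0)-\chi(1)=2(1-\varepsilon)+o(1)>0 .
\]
Fix such a $k_1$ and take $k_0$ large and positive. Then $\varsigma=-1$, and Lemma~\ref{pers} gives a stable cycle. Both matrices are Hurwitz by Lemma~\ref{hur}. So $O$ is stable and is the only equilibrium, and the cycle is hidden. These properties are open in the slopes.
\end{pf}

\section{Bifurcation scenario: twin and symmetric hidden attractors}\label{s4}

We now prove Theorem~\ref{T3}. The dynamics near saddle-focus connections is classical \cite{Sh}. See \cite{CKM} for such connections in the Chua circuit, \cite{Gl} for the role of symmetry, and \cite{GTGN,Ho} for quadratic-like return maps and their attractors. Our contribution is a connection in closed form, together with a side of its splitting on which the attractors are hidden. We use the original time.

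\subsection{An explicit heteroclinic cycle}

Take $(\alpha,\beta,\gamma)=(\alpha_0,\beta_0,0)$ and $k=k_1=-20/(\beta+16)$. Then
\[
P_k(s)=(s-2)\bigl(s^2+(3+k)s+10+8k\bigr),\qquad G(0)=1/k,\qquad R_0=-1/k .
\]
Write $\mu=-\lambda$ for the real eigenvalue. From \eqref{coef},
\[
\mu=2,\quad A=a=\tfrac12,\quad g=1+k\in(0,1),\quad \sigma=1+\tfrac g2,\quad \omega^2=1+7g-\tfrac{g^2}4>0 .
\]
In particular $\frac12<\sigma/\mu<1$.

If $k$ varies with the circuit fixed, then $k=-\mu+\alpha\mu/Q(\mu)$, $R_0=-d\mu/dk$ and $A=-kR_0/\mu$. Hence
\[
2A-1=R_0\Bigl[1-\frac{\alpha(3\mu^2+2\mu+\beta)}{Q(\mu)^2}\Bigr].
\]
At $\mu=2$ the bracket vanishes and has derivative $4(19-\beta)/[(\beta+6)(\beta+16)]\ne0$. So $dA/dk\ne0$.

Let $k_0$ be large and positive. Then $O$ is stable and $\varsigma=1$. In the zone $v\ge\eta$ use the coordinates $U=1-\xi_0$ and $W=\xi_1-1$, centered at $O_+$:
\[
\dot U=\mu U,\qquad \dot W=pW,\qquad v=1-AU+\re(CW).
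\]
Let $\Sigma$ be a small disc $\{U=1,\ W=w\}$ around $w=0$.

For $\eta=0$ the separatrix through the center of $\Sigma$ reaches $v=0$ at $(\xi_0,\xi_1)=(-1,1)$. The two values of $\dot v$ there are $-2$ and $-2g$, so this is a crossing point. Its mirror image is $(U,W)=(0,-2)$. Along the trajectory of the mirror image,
\[
v(t)=1-e^{-\sigma t}\Bigl(\cos\omega t+\frac{\sigma-2g}\omega\sin\omega t\Bigr)\ge1-e^{-\sigma t}(1+\sigma t)>0\qquad(t>0),
\]
and $\dot v(0)=2g>0$. Thus the separatrix of $O_+$ tends to $O_-$.

For nearby parameters and small $\eta$, follow a point $w\in\Sigma$ across the strip to $v=-\eta$ and then reflect it. This gives a point $(U(w),W(w))$ of the plane $v=\eta$. The map is a local diffeomorphism, analytic in $w$, in the parameters, and in $1/k_0$ up to $1/k_0=0$. At $\eta=0$ we have $U(0)=2-1/A$, and the differential of $U(w)$ at $w=0$ is nonzero because $C\ne0$.

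Fix a circuit near $(\alpha_0,\beta_0,0)$ and a large $k_0$. Since $dA/dk\ne0$, the quantity $\delta=U(0)$ has a simple zero as a function of $k_1$. We use $\delta$ as the parameter near this zero. By the above estimate of $v(t)$ and continuity, the trajectory of $(U(w),W(w))$ stays in $v>\eta$ as long as $U\le1$. If $U(w)<0$, it goes to infinity. If $U(w)>0$, it reaches the plane $U=1$ at
\begin{equation}\label{Pi}
\Pi(w)=W(w)\,U(w)^{-p/\mu}.
\end{equation}
The unreflected trajectory of $w$ passes through $-\Sigma$ and then meets $\Sigma$ at $\Pi^2(w)$. So the Poincar\'e map is the square of the half-return map $\Pi$, as in \cite{SW}.

\begin{lemma}\label{hid}
For small $\delta<0$, every trajectory starting sufficiently near an equilibrium tends to an equilibrium or to infinity. Hence every attractor containing no equilibrium is hidden.
\end{lemma}

\begin{pf}
The origin is stable. Near $O_+$, points with $U=0$ tend to $O_+$ and points with $U<0$ go to infinity. Points with $U>0$ reach $\Sigma$ with $w$ as small as we wish. Then $U(w)$ is close to $\delta<0$, so they also go to infinity. The case of $O_-$ follows by symmetry.
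\end{pf}

\subsection{Reduction to the quadratic family}

\begin{lemma}\label{resc}
There are disjoint intervals $I_n\subset\{\delta<0\}$ tending to $0$, each parametrized affinely by $M\in[0,3]$, and coordinates $(X,Y)$ on $\Sigma$ in which $\Pi$ converges to $(X,Y)\mapsto(M-X^2,0)$ as $n\to\infty$. The convergence holds on compact sets with all derivatives in $(X,Y,M)$.
\end{lemma}

\begin{pf}
Let $-p/\mu=\nu-i\kappa$ at $\delta=0$, so that $\frac12<\nu<1$ and $\kappa>0$. Write
\[
U(w)=\delta+\re(c_1w)+O(|w|^2+|\delta w|),\qquad c_1\ne0 .
\]
Use $U(w)$ and $Z=\im(c_1w)$ as coordinates on $\Sigma$. Put
\[
\varrho=e^{-2\pi n/\kappa},\quad \epsilon=\varrho^{1-\nu},\qquad U=\varrho\hat x,\quad Z=\varrho^\nu\hat y,\quad \delta=\varrho^\nu\hat\delta .
\]
Let $\Psi_1+i\Psi_2=B\hat x^{\nu-i\kappa}$, where $B\ne0$ is the value of $c_1W(0)$ at $\delta=0$. Since $\varrho^{-i\kappa}=1$, the image $(\hat x_*,\hat y_*)$ under \eqref{Pi} satisfies
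\begin{equation}\label{FG}
\epsilon\hat x_*=\mathcal F_n:=\hat\delta+\Psi_1(\hat x)+O(n\varrho^\nu),\qquad
\hat y_*=\mathcal G_n:=\Psi_2(\hat x)+O(n\varrho^\nu).
\end{equation}
The factor $n$ comes from the dependence of the exponent on $\delta$, which contributes $O(\delta\ln\varrho)$. The remainder estimates hold with all derivatives on compact subsets of $\{\hat x>0\}$.

The function $\Psi_1=|B|\hat x^\nu\cos(\kappa\ln\hat x-\arg B)$ has a local maximum $x_0$ with $\Psi_1(x_0)>0$ and $c_2:=-\Psi_1''(x_0)/2>0$. By the implicit function theorem, the system
\[
\mathcal F_n=\epsilon\hat x,\qquad \mathcal G_n=\hat y,\qquad \partial_{\hat x}\mathcal F_n=0
\]
has a solution $(x_n,y_n,\delta_n)$ tending to $(x_0,\Psi_2(x_0),-\Psi_1(x_0))$. Substitute
\[
\hat x=x_n+\epsilon X/c_2,\qquad \hat y=y_n+n\epsilon Y,\qquad \hat\delta=\delta_n+\epsilon^2M/c_2 .
\]
All derivatives of $\mathcal F_n$ and $\mathcal G_n$ involving $\hat y$ are $O(n\varrho^\nu)$. Taylor's formula therefore gives
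\[
X_*=M-X^2+o(1)+O(n^2\varrho^{2\nu-1}),\qquad Y_*=O(1/n),
\]
with all derivatives. The remainders tend to zero because $\nu>\frac12$. For $M\in[0,3]$ we have $\delta=-\varrho^\nu(\Psi_1(x_0)+o(1))$. So for large $n$ these intervals are negative and disjoint.
\end{pf}

\subsection{Symmetry breaking and its recovery}

We use two published results. They are usually stated for the map $1-Mx^2$, which is obtained by putting $X=Mx$.

\emph{Mora and Viana \cite{MV,Vi}.} Fix a neighborhood of $M=2$. Suppose a smooth family of planar diffeomorphisms is sufficiently $C^\infty$-close to $(M-X^2,0)$, $1\le M\le3$, on a fixed large box. Then, for a positive measure set of $M$ in that neighborhood, the closure $\Lambda$ of the unstable manifold of the fixed point near $(1,0)$ is a strange attractor.

\emph{Cao \cite{Cao}.} The transverse homoclinic points of this fixed point are dense in $\Lambda$.

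\begin{pf}[Proof of Theorem~\ref{T3}]
We work in $I_n$ with $n$ large. The attractors below contain no equilibria, so they are hidden by Lemma~\ref{hid}. Write $q_M(X)=M-X^2$.

(a) The stable fixed point of $q_M$ undergoes a nondegenerate supercritical period doubling at $M=3/4$. By Lemma~\ref{resc}, the same happens for $\Pi$ at $M=3/4+o(1)$. The fixed point of $\Pi$ is a symmetric cycle. The two points of period two are distinct fixed points of the Poincar\'e map $\Pi^2$, and their cycles are mirror images. This is the pitchfork.

(b) We use a window of large even period $j$. The following rescaling is standard \cite{EE}. For $M$ near $2$, let $\Phi_M$ be the entire function that linearizes the fixed point of $q_M$ near $-2$:
\[
q_M(\Phi_M(t))=\Phi_M(\Theta_Mt),\qquad \Phi_M'(0)=1,\qquad \Theta_2=4,\qquad \Phi_2(t)=-2\cos\sqrt t .
\]
Near $(X,M)=(0,2)$ we have $q_M^j(X)=\Phi_M(\Theta_M^{j-2}t)$. Here $t$ is analytic in $(X^2,\,2-M)$, vanishes at the origin, and has linear part $4X^2+\frac83(2-M)$. The zero $\pi^2/4$ of $\Phi_2$ is simple. So there are $M_j<2$, with $2-M_j$ of order $4^{-j}$, such that $q_{M_j}^j(0)=0$. For complex $X=O(4^{-j})$ and $M-M_j=O(16^{-j})$,
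\[
q_M^j(X)=\Gamma_j\bigl[X^2-\tfrac23(M-M_j)\bigr]+o(4^{-j}),
\]
where $\Gamma_j$ is of order $4^j$. In the variables $X'=-\Gamma_jX$ and $M'=\frac23\Gamma_j^2(M-M_j)$, the map $q_M^j$ thus converges to $q_{M'}$ with all derivatives. For real values, the intermediate iterates satisfy $|q_M^i(X)|>1$ for $0<i<j$.

Fix a large even $j$, and then take $n$ large. The Mora--Viana theorem applies to $\Pi^j$. For a positive measure set of $M$ near $M_j$, it gives a strange attractor $\Lambda$ of $\Pi^j$ whose images $\Pi^i\Lambda$, $0\le i<j$, are pairwise disjoint. The trajectories through $\Lambda$ form a strange attractor of the flow, which meets $\Sigma$ in the images with even $i$. Its mirror image meets $\Sigma$ in those with odd $i$. So the two attractors are disjoint twins.

(c) Apply the Mora--Viana theorem to $\Pi$ itself, in a neighborhood of $M=2$ lying to the right of the window used in (b). Since $\Pi\Lambda=\Lambda$, the union of the trajectories through $\Lambda$ is symmetric. It remains to show that the dense orbit of $\Pi$ is also dense under $\Pi^2$.

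Take two transverse homoclinic points. By the inclination lemma, all high iterates of a short unstable arc through the first cross the stable manifold near the second. By Cao's theorem, $\Pi|_\Lambda$ is therefore topologically mixing, and so is $\Pi^2|_\Lambda$. Let $\Lambda'$ be the limit set under $\Pi^2$ of the point whose $\Pi$-orbit is dense. Then $\Lambda=\Lambda'\cup\Pi\Lambda'$, so $\Lambda'$ has interior points in $\Lambda$. It is closed and $\Pi^2$-invariant, hence equal to $\Lambda$.

In both (b) and (c) the return times are bounded, so the positive Lyapunov exponent passes from the map to the flow.
\end{pf}

The same parity argument applies to any hyperbolic stable cycle of $q_M$, once $n$ is large. An odd period $j$ gives one symmetric hidden cycle with $j$ turns, and an even period $j$ gives twin hidden cycles with $j/2$ turns each. This accommodates both kinds of windows reported in \cite{St}: a symmetric five-turn cycle, and twin three-turn cycles that appear without a pitchfork.

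\section{Conclusion}

The slope plane of a Chua circuit contains hidden attractors exactly when $\alpha>\alpha_1$. It contains hidden attractors with two Hurwitz pieces exactly when $\alpha_1<\alpha<\alpha_2$. For an open set of circuits, symmetry breaking, twin hidden chaos and symmetric hidden chaos recur in infinitely many parameter intervals.

The constructions use a steep inner segment and do not give a numerical bound on its slope. Theorem~\ref{T3} does not describe the crisis between stages (b) and (c). Nor does it cover the particular chaotic attractors computed in \cite{LKV,St,SKLC}. For the circuit of \cite{St}, the hidden attractors established here are periodic.

\end{document}
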